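\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pol}{\operatorname{Pol}}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[An elementary proof of the resolution for $\cH(F)$]{An elementary proof of the free resolution for free unitary quantum groups and universal cosovereign Hopf algebras}
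\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baraquin, Franz, Gerhold, Kula and Tobolski proved that the counit of the universal cosovereign Hopf algebra $\cH(F)$ has a free resolution of length 3 when $F$ is generic. This covers all free unitary quantum groups. We give a short proof which starts from the defining relations and needs only linear algebra and induction on the degree. It uses no resolution of another Hopf algebra, no corepresentation theory and no Gr\"obner basis. The main point is that the leading terms of the relations define a Segre product of two algebras with two relations each. The proof works for every invertible matrix $F$ of size at least 2, so it also settles the non-normalizable case, which had been left open. The Hochschild cohomology with one-dimensional coefficients and, for generic $F$, the bialgebra cohomology follow by short computations.
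\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective resolution of the counit of a Hopf algebra computes its Hochschild cohomology with arbitrary coefficients. Explicit finite resolutions are therefore of particular value for the Hopf algebras with a universal property. Among these are the Hopf algebras $\Pol(U_K^+)$ of the free unitary quantum groups of Van Daele and Wang \cite{VDW96,Ban97} and their algebraic generalization, Bichon's universal cosovereign Hopf algebras $\cH(F)$, $F\in\GL_n(\C)$ \cite{Bic01}.

The orthogonal case was understood first. Collins, H\"artel and Thom \cite{CHT09} found a resolution of length 3 for $\Pol(O_n^+)$, and Bichon \cite{Bic13} extended it to the Hopf algebras $\mathcal B(E)$ of bilinear forms. Building on this, Baraquin, Franz, Gerhold, Kula and Tobolski \cite[Theorem A]{BFGKT} obtained a free resolution of length 3 for $\cH(F)$ with $F$ generic. They pass from $\mathcal B(E)$ to the free product $\mathcal B(E)*\C\mathbb Z_2$ and identify $\cH(E^tE^{-1})$ with a subalgebra of it. They then equip the resolution with a Yetter-Drinfeld structure in order to transport it to other matrices along monoidal equivalences. Bichon \cite[Proposition 4.3]{Bic23} shortened the identification step, which also extends the result to normalizable $F$. The resolution for $\mathcal B(E)$ and the transport remain part of that proof, and the non-normalizable case is stated as an open problem in \cite[Section 7.3]{BFGKT}. Mang \cite{Man24} gave an independent construction for $F=I$ by Gr\"obner bases, but the resulting Anick resolution is infinite.

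In this paper we prove exactness directly, for all $F$ at once. Throughout, $n\geq2$, and $u,v$ are the matrices of generators of $\cH(F)$.

\begin{mainresult}\label{thm:A}
Let $F\in\GL_n(\C)$ be arbitrary and $\cH=\cH(F)$. The sequence of right $\cH$-modules
\begin{equation}\label{eq:res}
0\to\cH\oplus\cH\xrightarrow{\Phi_3}M_n(\cH)\xrightarrow{\Phi_2}M_n(\cH)\xrightarrow{\Phi_1}\cH\xrightarrow{\e}\C_\e\to0
\end{equation}
with
\[
\Phi_3(a,b)=F^{-1}a+Fu^tb,\qquad
\Phi_2(P)=F^{-1}vPF-(v^tP^t)^t,\qquad
\Phi_1(Y)=\tr\bigl((u^t-I)Y\bigr)
\]
is exact. Thus the counit of $\cH(F)$, and in particular that of $\Pol(U_K^+)$ for any $K\in\GL_n(\C)$, has a finite free resolution of length 3.
\end{mainresult}

Up to a change of bases, \eqref{eq:res} is what remains of the complex in \cite{BFGKT} after two contractible summands are removed. Our contribution is the proof of exactness. It also shows that the original complex is exact for every $F$ (Corollary~\ref{cor:original}).

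The proof of Theorem~\ref{thm:A} is self-contained and works over any field. Exactness in degrees 0 and 1 is a formal consequence of the presentation, so the task is to find the kernel of $\Phi_2$. We homogenize the relations with a central element $z$ and study the linear equation
\[
vP=(v^tQ^t)^t
\]
for two unknown matrices $P,Q$. Modulo $z$, every generator splits into a row factor and a column factor, and the equation can be solved by separating variables (Section~\ref{sec:segre}). An induction on the degree lifts the solution and shows at the same time that $z$ is not a zero divisor. A second induction, which exchanges $v$ and $u^t$ at each step, yields the kernel of $\Phi_2$ (Section~\ref{sec:resolution}).

Several ingredients are classical. Segre products of quadratic algebras are treated in \cite{Man88,PP05}. Our two factors are analogues of the quadratic algebras with one relation studied in \cite{Zha98,DV07}. Homogenizing and proving that the new variable is regular is a standard approach to Poincar\'e-Birkhoff-Witt theorems \cite{BG96,PP05,CS07}. For $\cH(F)$, information of this kind is usually obtained from the diamond lemma \cite{Bic07,Chi12,Man24}. We prove what we need of all this in the text.

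For completeness we also derive the other two main results of \cite{BFGKT} from \eqref{eq:res}, the first one without any restriction on $F$ (Sections~\ref{sec:hochschild} and~\ref{sec:bialgebra}).

\begin{mainresult}\label{thm:B}
Let $F\in\GL_n(\C)$, let $\tau$ be a character of $\cH=\cH(F)$, and write $U=\tau(u)$, $V=\tau(v)$. Let $d$ be the dimension of the commutant of $F^tU$ in $M_n(\C)$. Put $p=1$ if $U=I$ and $p=0$ otherwise. Put $t=1$ if $F^2\in\C V$ and $t=2$ otherwise. Then the spaces $\mathrm H^k(\cH,{}_\e\C_\tau)$ for $k=0,1,2,3$ have dimensions
\[
p,\qquad d+p-1,\qquad d-t,\qquad 2-t,
\]
and they vanish for $k\geq4$. The cohomological dimension of $\cH(F)$ is 3.
\end{mainresult}

The value of the cohomological dimension was known for $F=E^tE^{-1}$ \cite{Bic18}, for generic $F$ \cite{Bic22}, and then for normalizable $F$ \cite{BFGKT,Bic23}.

\begin{mainresult}\label{thm:C}
If $F\in\GL_n(\C)$ is generic, then the bialgebra cohomology $\mathrm H^k_{\mathrm b}(\cH(F))$ is one-dimensional for $k=0,1,3$ and zero for all other $k$.
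\end{mainresult}

Another short proof of Theorem~\ref{thm:C}, based on exact sequences of Hopf algebras, is given in \cite{Bic23}.

\section{Preliminaries}

\subsection{Notation and basic definitions}

Algebras are unital and defined over $\C$. For an algebra $A$, we regard $M_n(A)$ as a free right $A$-module. A matrix is called \emph{scalar} if its entries lie in $\C$. Besides the usual matrix product we use the product of $M_n(A^{\mathrm{op}})$,
\[
X\star Y:=(Y^tX^t)^t,\qquad\text{that is,}\qquad (X\star Y)_{ij}=\sum_kY_{kj}X_{ik}.
\]
It is associative, and it agrees with the usual product if one factor is scalar. Hence $CX\star Y$ needs no brackets when $C$ is scalar, and in that case we also have $\tr(CX)=\tr(XC)$. For $a\in A$ and $X,Y,Q\in M_n(A)$,
\begin{equation}\label{eq:star}
(Xa)\star Y=(X\star Y)a,\qquad \tr(X\star Y)=\tr(YX),\qquad \tr\bigl((X\star Y)Q\bigr)=\tr\bigl(Y(Q\star X)\bigr).
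\end{equation}
The first two identities are immediate. The third holds because both sides equal $\tr(Q\star X\star Y)$.

When we solve a homogeneous linear equation in a graded algebra, we pass to homogeneous components without further comment. Components of negative degree are zero, which starts all our inductions.

\subsection{The Hopf algebras \texorpdfstring{$\cH(F)$}{H(F)} and their homogenization}

\begin{definition}[\cite{Bic01}]
For $F\in\GL_n(\C)$, the algebra $\cH(F)$ is generated by the entries of two $n\times n$ matrices $u,v$ with the relations
\[
uv^t=v^tu=I,\qquad vFu^tF^{-1}=Fu^tF^{-1}v=I.
\]
It is a Hopf algebra in which $u$ and $v$ are corepresentations, with $\e(u)=\e(v)=I$, $S(u)=v^t$ and $S(v)=Fu^tF^{-1}$.
\end{definition}

With $v=\overline u$ and $F=(K^*K)^{-1}$, the relations say that $u$ and $K\overline uK^{-1}$ are unitary. So $\Pol(U_K^+)$ is one of the algebras $\cH(F)$. The matrix $F$ is \emph{normalizable} if $\tr F$ and $\tr F^{-1}$ are both zero or both nonzero. It is \emph{generic} if, in addition, no solution of $q^2-\sqrt{\tr F\tr F^{-1}}\,q+1=0$ is a root of unity of order at least 3. Of these conditions only genericity is used, and only in Section~\ref{sec:bialgebra}.

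From now on we write
\[
x:=v,\qquad y:=u^t.
\]
The relations of $\cH=\cH(F)$ are then the case $z=1$ of the following ones.

\begin{definition}
Let $\Lambda$ be the algebra generated by the entries of two $n\times n$ matrices $x,y$ and one further element $z$, with the relations
\begin{equation}\label{eq:Lambda}
xFy=zF,\qquad yF^{-1}x=zF^{-1},\qquad y\star x=zI,\qquad x\star y=zI.
\end{equation}
We grade $\Lambda=\bigoplus_{m\geq0}\Lambda_m$ by $\deg x_{ij}=\deg y_{ij}=1$ and $\deg z=2$.
\end{definition}

Evaluating $x\star y\star x$ and $y\star x\star y$ in two ways shows that $z$ is central. We have $\cH=\Lambda/(1-z)\Lambda$, and we put $\Gamma:=\Lambda/z\Lambda$.

The relations \eqref{eq:Lambda} are invariant under the substitution
\[
(x,y,F)\longmapsto(y,x,F^{-1}).
\]
A statement proved for all $F$ therefore remains true after this substitution. We call the result its \emph{mirror image}. Our inductions run over all $F$ simultaneously, so mirror images are available in the induction hypothesis.

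\subsection{Linear relations between generators}

The following standard lemma is the first step of Anick's resolution \cite{Ani86}. It says that every right linear relation between the generators of an algebra arises by sorting a combination of the defining relations according to the first letter.

\begin{lemma}\label{lem:first}
Let $A$ be the algebra with generators $g_i$ and relations $r_j=0$, where $r_j=\sum_ig_ir_{ij}$ in the free algebra. Elements $a_i\in A$ satisfy $\sum_ig_ia_i=0$ if and only if there are $b_j\in A$ with $a_i=\sum_jr_{ij}b_j$ for all $i$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Let $T$ be the free algebra and $J$ the ideal of relations, so that $J=\sum_jr_jT+\sum_ig_iJ$. If $\sum_i g_ia_i=0$ in $A$, lift the $a_i$ to $T$ and write $\sum_ig_ia_i=\sum_jr_jb_j+\sum_ig_ic_i$ with $c_i\in J$. Comparing first letters gives $a_i=\sum_jr_{ij}b_j+c_i$.
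\end{proof}

\section{Segre products and the algebra of leading terms}\label{sec:segre}

In this section we factor $\Gamma$ and solve the equation $xP=Q\star x$ over it. The factors are of the following kind.

\begin{lemma}\label{lem:D}
For $M,N\in\GL_n(\C)$, let $D$ be the algebra generated by the entries of two columns $\xi,\eta$ of length $n$, with the two relations $\xi^tM\eta=0$ and $\eta^tN\xi=0$.
\begin{enumerate}
\item If a column $a\in D^n$ satisfies $\xi^ta=0$, then $a=M\eta b$ for some $b\in D$.
\item For $0\neq\lambda\in\C^n$, left multiplication by $\lambda^t\xi$ and by $\lambda^t\eta$ is injective on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:first}. We prove both claims in (2) together by induction on the degree. Suppose that $c$ is homogeneous and $(\lambda^t\xi)c=0$. By (1), $\lambda c=M\eta b$ with $b$ of smaller degree. Since $n\geq2$, there is $0\ne\mu\in\C^n$ with $\mu^t\lambda=0$. Then $(\mu^tM\eta)b=0$, so $b=0$ by induction, and $c=0$. For $\lambda^t\eta$, exchange $(\xi,M)$ and $(\eta,N)$.
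\end{proof}

Let $L$ and $R$ be the two instances of $D$ given by
\[
L=\langle\alpha,\alpha'\mid\alpha^t\alpha'=0,\ {\alpha'}^tF^{-1}\alpha=0\rangle,\qquad
R=\langle\beta,\beta'\mid\beta^tF\beta'=0,\ {\beta'}^t\beta=0\rangle.
\]
We view them as commuting subalgebras of $L\otimes R$. This algebra is free as a left module over either of them, so Lemma~\ref{lem:D} also holds with coefficients in $L\otimes R$.

Assign the \emph{type} $\mathsf x$ to $x_{ij},\alpha_i,\beta_i$ and the type $\mathsf y$ to $y_{ij},\alpha_i',\beta_i'$. The type of a monomial is the corresponding word $w$ in the letters $\mathsf x,\mathsf y$. The algebras $\Gamma$, $L$ and $R$ are graded by type.

\begin{lemma}\label{lem:segre}
The assignment $x_{ij}\mapsto\alpha_i\beta_j$, $y_{ij}\mapsto\beta'_i\alpha'_j$ identifies $\Gamma$ with the subalgebra $\bigoplus_wL_w\otimes R_w$ of $L\otimes R$.
\end{lemma}

\begin{proof}
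Let $\widetilde\Gamma,\widetilde L,\widetilde R$ be the free algebras on the respective generators. The assignment is a bijection from monomials of type $w$ to pairs of monomials of type $w$, so $\widetilde\Gamma_w=\widetilde L_w\otimes\widetilde R_w$. The relations of $\Gamma$ become
\begin{align*}
(xFy)_{ij}&=\alpha_i\alpha'_j\otimes\beta^tF\beta',&
(yF^{-1}x)_{ij}&={\alpha'}^tF^{-1}\alpha\otimes\beta'_i\beta_j,\\
(x\star y)_{ij}&=\alpha'_j\alpha_i\otimes{\beta'}^t\beta,&
(y\star x)_{ij}&=\alpha^t\alpha'\otimes\beta_j\beta'_i.
\end{align*}
These are exactly the tensor products of a relation of one factor with a monomial of the same type in the other. If $J^L$ and $J^R$ denote the ideals of relations of $L$ and $R$, the ideal of relations of $\Gamma$ therefore has the components $J^L_w\otimes\widetilde R_w+\widetilde L_w\otimes J^R_w$. The quotient is $L_w\otimes R_w$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
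If $P,Q\in M_n(\Gamma)$ satisfy $xP=Q\star x$, then there are $a\in\Gamma$ and $P',Q'\in M_n(\Gamma)$ with
\[
P=aI+FyP',\qquad Q=aI+Q'\star y.
\]
\end{lemma}

\begin{proof}
We may assume that all entries of $P$ and $Q$ have the same type $w$. In $L\otimes R$, put $p_j=\sum_k\beta_kP_{kj}$ and $q_i=\sum_k\alpha_kQ_{ik}$. The equation becomes
\[
\alpha_ip_j=\beta_jq_i\qquad\text{for all }i,j.
\]
Since $(\alpha_1L\otimes R)\cap(L\otimes\beta_1R)=\alpha_1L\otimes\beta_1R$, we have $\alpha_1p_1=\beta_1q_1=\alpha_1\beta_1a$ for some $a\in L_w\otimes R_w=\Gamma_w$. By Lemma~\ref{lem:D}(2), we may cancel $\alpha_1$ and $\beta_1$ on the left. This gives $p_1=\beta_1a$ and $q_1=\alpha_1a$. The equations with $i=1$ or $j=1$ then give $p_j=\beta_ja$ and $q_i=\alpha_ia$ for all $i,j$. In other words,
\[
\sum_k\beta_k(P-aI)_{kj}=0,\qquad\sum_k\alpha_k(Q-aI)_{ik}=0.
\]
By Lemma~\ref{lem:D}(1), there are $b_j,c_i\in L\otimes R$ with
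\[
(P-aI)_{ij}=(F\beta')_i\,b_j,\qquad (Q-aI)_{ij}=\alpha'_j\,c_i.
\]
If $w$ does not begin with $\mathsf y$, comparing types gives $P=Q=aI$. If $w=\mathsf yw'$, we can take $b_j\in L_w\otimes R_{w'}$ and $c_i\in L_{w'}\otimes R_w$. Splitting off first letters, we write $b_j=\sum_k\alpha'_kP'_{kj}$ and $c_i=\sum_k\beta'_kQ'_{ik}$ with $P',Q'\in M_n(\Gamma_{w'})$. As $y_{ij}=\beta_i'\alpha_j'$, these matrices are as required.
\end{proof}

\section{Free resolution for \texorpdfstring{$\cH(F)$}{H(F)}}\label{sec:resolution}

\subsection{The homogeneous case}

We first lift Lemma~\ref{lem:Gamma} from $\Gamma$ to $\Lambda$.

\begin{proposition}\label{prop:Lambda}
The following hold for every $m$.
\begin{enumerate}
\item If $P,Q\in M_n(\Lambda_m)$ satisfy $xP=Q\star x$, then there are $a\in\Lambda_m$ and $Y\in M_n(\Lambda_{m-1})$ with
\[
P=aI+FyY,\qquad Q=aI+FY\star y.
\]
\item Multiplication by $z$ is injective on $\Lambda_m$.
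\end{enumerate}
\end{proposition}

\begin{proof}
We show that (2) for $m-1$ implies (1) for $m$, and that this implies (2) for $m$.

(1) By Lemma~\ref{lem:Gamma}, the equalities $P=aI+FyP'$ and $Q=aI+Q'\star y$ hold modulo $z$ for some $a\in\Lambda_m$ and $P',Q'\in M_n(\Lambda_{m-1})$. Any matrix $zX$ can be written both as $Fy(F^{-1}xX)$ and as $(X\star x)\star y$. After changing $P'$ and $Q'$, the equalities therefore hold in $\Lambda$. Then
\[
xP=xa+zFP',\qquad Q\star x=xa+zQ'.
\]
By (2) for $m-1$ we get $Q'=FP'$, and we take $Y=P'$.

(2) Let $c\in\Lambda_m$ with $zc=0$. By Lemma~\ref{lem:first}, this relation arises by sorting an expression
\[
\tr\bigl((yF^{-1}x-zF^{-1})P\bigr)-\tr\bigl((x\star y-zI)Q\bigr)
+\tr\bigl((xFy-zF)\widehat P\bigr)-\tr\bigl((y\star x-zI)\widehat Q\bigr)
\]
according to the first letter, where $P,Q,\widehat P,\widehat Q\in M_n(\Lambda_m)$. By \eqref{eq:star}, the coefficients of $y$, $x$ and $z$ give
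\[
0=F^{-1}xP-Q\star x,\qquad 0=Fy\widehat P-\widehat Q\star y,\qquad
c=\tr(Q-F^{-1}P)+\tr(\widehat Q-F\widehat P).
\]
The first equation allows us to apply (1) to the pair $(P,FQ)$. We obtain $Q-F^{-1}P=Y\star y-yY$, which has trace zero by \eqref{eq:star}. The mirror image of this argument gives $\tr(\widehat Q-F\widehat P)=0$. Hence $c=0$.
\end{proof}

In terms of $x$ and $y$, the maps of Theorem~\ref{thm:A} are
\[
\Phi_3(a,b)=F^{-1}a+Fyb,\qquad\Phi_2(P)=F^{-1}xPF-P\star x,\qquad\Phi_1(Y)=\tr\bigl((y-I)Y\bigr).
\]
The first two formulas also define right linear maps over $\Lambda$.

\begin{proposition}\label{prop:exact}
The sequence $0\to\Lambda\oplus\Lambda\xrightarrow{\Phi_3}M_n(\Lambda)\xrightarrow{\Phi_2}M_n(\Lambda)$ is exact.
\end{proposition}

\begin{proof}
It is a complex because $\Phi_2(F^{-1})=F^{-1}x-F^{-1}x=0$ and $\Phi_2(Fy)=zF-zF=0$.

We show by induction on $m$ that every $P\in M_n(\Lambda_m)$ with $\Phi_2(P)=0$ lies in the image of $\Phi_3$. Proposition~\ref{prop:Lambda}(1) applies to the pair $(PF,FP)$ and gives two expressions for $P$,
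\[
P=F^{-1}a+FyYF^{-1}=F^{-1}a+Y\star y,\qquad Y\in M_n(\Lambda_{m-1}).
\]
So $FyYF^{-1}-Y\star y=0$, which is the mirror image of the equation for $P$. By induction, $Y=Fb+F^{-1}xc$ for some $b,c\in\Lambda$. Therefore
\[
P=F^{-1}a+Y\star y=F^{-1}a+Fyb+F^{-1}zc=\Phi_3(a+zc,b).
\]

Finally, let $\Phi_3(a,b)=0$, that is, $yb=-F^{-2}a$. Choose nonzero $\lambda,\mu\in\C^n$ with $\lambda^tF^{-2}\mu=0$ and put $\ell=\lambda^ty\mu$, so that $\ell b=0$. If $b\neq0$, write $b=z^kb_0$ with $b_0\notin z\Lambda$. Then $\ell b_0=0$ by Proposition~\ref{prop:Lambda}(2). But the image of $\ell$ in $\Gamma$ is $(\lambda^t\beta')(\mu^t\alpha')$, which can be cancelled on the left by Lemma~\ref{lem:D}(2). This contradicts $b_0\notin z\Lambda$. So $b=0$, and then $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Exactness in degrees 3 and 2]
We reduce Proposition~\ref{prop:exact} modulo $1-z$. The element $1-z$ acts injectively on every graded $\Lambda$-module, as one sees from the lowest homogeneous component. This applies to $M_n(\Lambda)$ and to the cokernel of $\Phi_2$.

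If $\Phi_2(P)=(1-z)X$ over $\Lambda$, it follows that $X=\Phi_2(P')$ for some $P'$. Then $P-(1-z)P'$ lies in $\ker\Phi_2=\operatorname{im}\Phi_3$, which proves exactness in degree 2. If $\Phi_3(a,b)=(1-z)P$, it follows that $\Phi_2(P)=0$. Then $P=\Phi_3(a',b')$ and $(a,b)=(1-z)(a',b')$, which proves exactness in degree 3.
\end{proof}

\begin{proof}[Exactness in degrees 1 and 0]
We now work in $\cH$ and use the entries of $x-I$ and $y-I$ as generators. The relations are the entries of
\begin{align*}
xFy-F&=(x-I)Fy+F(y-I),& yF^{-1}x-F^{-1}&=(y-I)F^{-1}x+F^{-1}(x-I),\\
y\star x-I&=y\star(x-I)+(y-I),& x\star y-I&=x\star(y-I)+(x-I).
\end{align*}
For each of these four matrices $r$, we sort $\tr(rP)$ according to the first letter, using \eqref{eq:star}. Lemma~\ref{lem:first} shows that the solutions $(X,Y)\in M_n(\cH)^2$ of
\begin{equation}\label{eq:fox}
\tr\bigl((x-I)X\bigr)+\tr\bigl((y-I)Y\bigr)=0
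\end{equation}
are exactly the sums of pairs of the four forms
\begin{equation}\label{eq:pairs}
(FyP,\,PF),\qquad(PF^{-1},\,F^{-1}xP),\qquad(P\star y,\,P),\qquad(P,\,P\star x).
\end{equation}
The first two forms describe the same set, by the invertible substitution $P\mapsto FyPF$ in the second. So do the last two, by $P\mapsto P\star y$ in the fourth. The solutions of \eqref{eq:fox} are thus the pairs
\[
(P-Q,\ F^{-1}xPF-Q\star x),\qquad P,Q\in M_n(\cH).
\]
Those with first component zero are the pairs $(0,\Phi_2(P))$. Hence $\ker\Phi_1=\operatorname{im}\Phi_2$.

The image of $\Phi_1$ is the right ideal generated by the entries of $u-I$. It contains the entries of $v^t-I=-(u-I)v^t$, so it equals $\ker\e$. This completes the proof of Theorem~\ref{thm:A}.
\end{proof}

\subsection{Comparison with the earlier resolution}

The next statement answers the question left open in \cite[Section 7.3]{BFGKT}. It is not needed in the rest of the paper.

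\begin{corollary}\label{cor:original}
For every $F\in\GL_n(\C)$, the complex
\[
0\to\cH^2\xrightarrow{\Psi_3}M_n(\cH)^2\xrightarrow{\Psi_2}M_n(\cH)^2\oplus\cH\xrightarrow{\Psi_1}\cH^2\xrightarrow{\e+\e}\C_\e\to0
\]
of \cite{BFGKT} is exact. Here
\begin{align*}
\Psi_3(a,b)&=\bigl(-(F^{-1})^ta+uF^tb,\ F^{-1}va-Fb\bigr),\\
\Psi_2(A,B)&=\bigl(A^t+Fu^tBF^{-1},\ v^tA+B^t,\ 0\bigr),\\
\Psi_1(A,B,c)&=\bigl(\tr(uB-A)+c,\ \tr(vA-B)-c\bigr).
\end{align*}
\end{corollary}

\begin{proof}
Transposing the first summand in degree 2 and the second summand in degree 1 turns the maps into
\begin{align*}
\Psi_3(a,b)&=\bigl(\Phi_3(-a,b),\ -\Phi_3(-a,b)\star x\bigr),\\
\Psi_2(Q,B)&=\bigl(Q+FyBF^{-1},\ Q\star x+B,\ 0\bigr),\\
\Psi_1(X,Y,c)&=\bigl(\tr(yY-X)+c,\ \tr(xX-Y)-c\bigr).
\end{align*}
Now $\Psi_2(Q,B)=0$ means $B=-Q\star x$ and $\Phi_2(Q)=0$, so Theorem~\ref{thm:A} gives exactness in degrees 2 and 3. Next, $\Psi_1(X,Y,c)=0$ means that \eqref{eq:fox} holds and $c=\tr(X-yY)$. The solutions of \eqref{eq:fox} are the sums of pairs of the first and fourth forms in \eqref{eq:pairs}, and $\tr(X-yY)$ vanishes on these. Hence $\ker\Psi_1=\operatorname{im}\Psi_2$. Finally, the image of $\Psi_1$ consists of all $(a,b)$ with $a+b\in\ker\e$.
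\end{proof}

\section{Hochschild cohomology for \texorpdfstring{$\cH(F)$}{H(F)}}\label{sec:hochschild}

We use two general facts about a Hopf algebra $H$. First, for a character $\tau$ one has $\mathrm H^k(H,{}_\e\C_\tau)\cong\operatorname{Ext}^k_H(\C_\e,\C_\tau)$ \cite[Proposition 2.1]{Bic13}. Second, the global dimension and the Hochschild cohomological dimension of $H$ both equal the projective dimension of $\C_\e$ \cite[Appendix]{WYZ17}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the defining relations, the characters of $\cH$ correspond to the invertible matrices $V$ commuting with $F$, with $U^t=V^{-1}$. Applying $\hom_\cH(-,\C_\tau)$ to the free modules in \eqref{eq:res} gives the dual of the complex
\[
0\to\C^2\xrightarrow{\phi_3}M_n(\C)\xrightarrow{\phi_2}M_n(\C)\xrightarrow{\phi_1}\C\to0,
\]
where
\[
\phi_3(a,b)=aF^{-1}+bFV^{-1},\qquad\phi_2(P)=F^{-1}VPF-PV,\qquad\phi_1(Y)=\tr\bigl((U^t-I)Y\bigr).
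\]
The rank of $\phi_1$ is $1-p$, and the rank of $\phi_3$ is $t$. The kernel of $\phi_2$ is the commutant of $F^{-1}V=VF^{-1}$. The inverse transpose of this matrix is $F^tU$, so $\phi_2$ has rank $n^2-d$. The stated dimensions follow.

For $V=F^2$ we have $t=1$, hence $\operatorname{Ext}^3_\cH(\C_\e,\C_\tau)\neq0$. Together with Theorem~\ref{thm:A}, this shows that $\C_\e$ has projective dimension 3.
\end{proof}

\section{Yetter-Drinfeld structure and bialgebra cohomology for \texorpdfstring{$\cH(F)$}{H(F)}}\label{sec:bialgebra}

A Yetter-Drinfeld module over $\cH$ is a right module with a right coaction $\gamma(m)=m_{(0)}\otimes m_{(1)}$ such that
\begin{equation}\label{eq:YD}
\gamma(mh)=m_{(0)}h_{(2)}\otimes S(h_{(1)})m_{(1)}h_{(3)}.
\end{equation}
For a comodule $W$, this rule extends the coaction to $W\otimes\cH$, the \emph{free} Yetter-Drinfeld module over $W$. A module map from $W\otimes\cH$ to a Yetter-Drinfeld module is colinear as soon as its restriction to $W$ is.

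In this section we sum over repeated indices. Denote by $f_{ij}$ and $e_{ij}$ the matrix units in degrees 1 and 2 of \eqref{eq:res}. As in \cite[Section 7.2]{BFGKT}, we use the coactions
\[
\gamma(f_{ij})=f_{kl}\otimes S(u_{ik})u_{lj},\qquad\gamma(e_{ij})=e_{kl}\otimes S(v_{jl})v_{ki}.
\]
We declare the basis vectors in degrees 0 and 3 to be coinvariant, and give $\C_\e$ the trivial coaction.

\begin{proposition}\label{prop:YD}
For every $F\in\GL_n(\C)$, the sequence \eqref{eq:res} is a resolution by free Yetter-Drinfeld modules.
\end{proposition}

\begin{proof}
Colinearity of $\e$ is clear, and for $\Phi_1(f_{ij})=u_{ij}-\delta_{ij}$ it is immediate from \eqref{eq:YD}. We have $\Phi_2(e_{ij})=h_{ij}-g_{ij}$ with $h_{ij}=f_{kl}(F^{-1}v)_{ki}F_{jl}$ and $g_{ij}=f_{il}v_{jl}$. By \eqref{eq:YD}, the defining relations and the identity $Fu^t=S(v)F$,
\begin{align*}
\gamma(g_{ij})&=f_{ab}v_{pq}\otimes S(v_{jp})S(u_{ia})u_{bl}v_{ql}=g_{ap}\otimes S(v_{jp})v_{ai},\\
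\gamma(h_{ij})&=f_{ab}v_{pq}\otimes S\bigl((u^tF^{-1}v)_{ap}\bigr)(Fu^t)_{jb}v_{qi}=h_{qr}\otimes S(v_{jr})v_{qi}.
\end{align*}
So $\Phi_2$ is colinear. The images of the two basis vectors under $\Phi_3$ are coinvariant:
\begin{align*}
\gamma\bigl(e_{ij}(F^{-1})_{ij}\bigr)&=e_{kl}\otimes(u^tF^{-1})_{il}v_{ki}=e_{kl}(F^{-1})_{kl}\otimes1,\\
\gamma\bigl(e_{ij}(Fu^t)_{ij}\bigr)&=e_{kl}u_{pq}\otimes S\bigl((v^tu)_{lp}\bigr)(vFu^t)_{kq}=e_{kl}(Fu^t)_{kl}\otimes1.\qedhere
\end{align*}
\end{proof}

We need two results of Bichon. For generic $F$, the Hopf algebra $\cH(F)$ is cosemisimple \cite[Theorem 1.1]{Bic07}. For a cosemisimple Hopf algebra, the bialgebra cohomology is the cohomology of the complex of Yetter-Drinfeld morphisms from a free Yetter-Drinfeld resolution of the counit to $\C_\e$ \cite[Propositions 4.2 and 5.2]{Bic16}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition~\ref{prop:Lambda}(2), a nonzero element of $(1-z)\Lambda$ has a nonzero component of degree at least 2. Hence $\Lambda_1$ embeds in $\cH$, and the $u_{ij}$ and $v_{ij}$ are linearly independent.

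A Yetter-Drinfeld morphism to $\C_\e$ from the module in degree 1 is given by a scalar matrix $C$ with $uC=Cu$. In degree 2 the condition is $vC^t=C^tv$. In both cases $C\in\C I$, so the space of morphisms is spanned by $\e\circ\tr$. Now
\[
\e\Phi_1=0,\qquad\e\tr\Phi_2=0,\qquad\e\tr\Phi_3(a,b)=\tr(F^{-1})\e(a)+\tr(F)\e(b).
\]
Moreover $\tr F\neq0$, since otherwise $q=\pm i$ would contradict genericity. The complex of morphisms is therefore
\[
0\to\C\xrightarrow{0}\C\xrightarrow{0}\C\hookrightarrow\C^2\to0,
\]
whose cohomology has dimensions $1,1,0,1$.
\end{proof}

\end{document}
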